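# Empirical Bayes prediction under check loss over many periods: the minimax regret for Poisson demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Empirical Bayes prediction under check loss for $n$ Poisson demand streams when unsold stock is carried from one period to the next. The benchmark is the optimal dynamic policy for the unknown distribution of the demand rates, on which we assume only a bounded second moment. With one unit of history, periods of length $r$ and discount factor $\beta\in(0,1)$, the minimax regret is

$$\exp\Big\{-(2+o(1))\sqrt{\frac{\log(1/\beta)\,\log n}{r\,(1+e^{-1/r})}}\Big\}.$$

The optimal dynamic policy can therefore be learned without a model for the prior, but not at any polynomial rate. For a single period the minimax regret is $n^{-1/(2+2r)}$ up to logarithmic factors, for every $r>0$. Both rates are attained by Bayes rules computed from a least squares estimate of the prior.

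**Keywords:** Empirical Bayes prediction; compound decisions; check loss; Bayesian inventory control; minimax regret; Poisson mixtures; optimal stopping.

## 1. Introduction

We consider Empirical Bayes (EB) prediction of many count processes under the check loss, which charges different linear prices for predicting too much and too little. The standard example is a retailer who stocks a large catalogue and has a short sales history for each item. Mukherjee, Brown and Rusmevichientong (2015) studied this problem for one period and Gaussian demand. They showed that minimizing an asymptotic risk estimate matches the best rule in a class of linear shrinkage rules, provided the past is sufficiently more precise than the future. They closed by proposing two extensions: to discrete models, and to several periods.

We treat both extensions, for Poisson demand and with all single-item policies as competitors. The multi-period problem turns out to be different in kind. An order cannot be reversed, so its cost depends on how long the stock will stay on the shelf. This time is governed by features of the prior that a short history barely reveals. We determine the resulting minimax regret, including the constant in its exponent.

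### 1.1. Basic Setup

The demand for item $i=1,\dots,n$ is a Poisson process $N_i$ with unknown rate $\theta_i\ge0$. The processes are independent and the rates are fixed. The history occupies the time interval $[0,1]$, and $X_i=N_i(1)$. Decisions are made at the times $t_s=1+sr$, $s=0,1,\dots$, where $r>0$. The demand in period $s$ is $Y_{i,s}=N_i(t_{s+1})-N_i(t_s)$.

At time $t_s$ we have seen all $n$ processes on $[0,t_s]$. We then choose, possibly at random, stock levels $q_{i,s}\in\{0,1,\dots\}$ subject to

$$q_{i,s}\ge q_{i,s-1}-Y_{i,s-1},\qquad s\ge1.\tag{1.1}$$

Thus leftover stock cannot be returned. Unmet demand is observed, and it is either lost or filled at the next review. For fixed $b,h>0$ and $\beta\in[0,1)$, the loss and the risk are

$$\ell(q,y)=b(y-q)^++h(q-y)^+,\qquad R_n(\boldsymbol\theta,\boldsymbol q)=\frac1n\sum_{i=1}^n\mathbb E\sum_{s\ge0}\beta^s\ell(q_{i,s},Y_{i,s}).$$

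The case $\beta=0$, with $0^0=1$, is the one-period problem.

*The oracle.* A single-item policy $\pi$ uses only the path of its own item and independent randomization. For a finite measure $G$ on $[0,\infty)$, let

$$B(G,\pi)=\int\mathbb E_\theta\sum_{s\ge0}\beta^s\ell(q_s,Y_s)\,G(d\theta),\qquad B^*(G)=\inf_\pi B(G,\pi).$$

For a prior $G$, the number $B^*(G)$ is the value of the classical Bayesian inventory problem (Scarf, 1959; Azoury, 1985). Put $G_{\boldsymbol\theta}=n^{-1}\sum_i\delta_{\theta_i}$. Then $B^*(G_{\boldsymbol\theta})$ is the least risk of an oracle who knows $\boldsymbol\theta$ and applies one single-item policy to all items. Every base-stock policy derived from a parametric prior is available to this oracle.

*Assumption.* For a fixed $A>0$, the rates lie in $\Theta_n=\{\boldsymbol\theta:n^{-1}\sum_i\theta_i^2\le A\}$.

The minimax regret is

$$\mathcal R_n(\beta)=\inf_{\boldsymbol q}\sup_{\boldsymbol\theta\in\Theta_n}\{R_n(\boldsymbol\theta,\boldsymbol q)-B^*(G_{\boldsymbol\theta})\}.$$

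*Notation.* Let $p(k;v)=e^{-v}v^k/k!$. For a finite signed measure $\mu$ with total variation $\|\mu\|$, write

$$\mathbb P_\mu=\int\mathbb P_\theta\,\mu(d\theta),\qquad f_{\mu,t}(k)=\int p(k;t\theta)\,\mu(d\theta).$$

For sequences we use the $\ell_2$ norm $\|\cdot\|_2$ and the norm $\|f\|_*^2=\sum_k(1+k)^2f(k)^2$. Positive constants $c,C$ depend only on $(b,h,r,\beta,A)$ and on parameters fixed within a proof. Throughout, $n$ is large.

### 1.2. Main Results

For $0<\beta<1$, define

$$\rho=\frac{\log(1/\beta)}r,\qquad\kappa(\lambda)=2\sqrt{\frac\rho{1+\lambda}},\qquad\lambda_0=e^{-1/r},\qquad\kappa_0=\kappa(\lambda_0),\qquad\Lambda=\sqrt{\log n}.$$

**Theorem 1.1 (Minimax Regret over Many Periods).** *For all $b,h,r,A>0$ and $0<\beta<1$,*

$$\mathcal R_n(\beta)=\exp\{-(\kappa_0+o(1))\sqrt{\log n}\}.$$

*The policy of Section 1.3 attains this rate and does not use $A$.*

Reaching regret $\epsilon$ therefore requires $\exp\{(\kappa_0^{-2}+o(1))\log^2(1/\epsilon)\}$ items. The constant does not depend on $b$, $h$ or $A$. A single period behaves quite differently.

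**Theorem 1.2 (Minimax Regret in One Period).** *For all $b,h,r,A>0$,*

$$c\,n^{-1/(2+2r)}(\log n)^{-10}\le\mathcal R_n(0)\le C\,n^{-1/(2+2r)}(\log n)^4.$$

No restriction on the ratio of future to past exposure is needed. The ratio only sets the exponent.

The form of Theorem 1.1 can be explained informally. Events at time $t$ carry the weight $e^{-\rho t}$. The probabilities of those that matter for the first order can be learned to accuracy about $n^{-1/((1+\lambda_0)t)}$. The product of these two quantities is largest for $t$ of order $\Lambda$, where it equals $e^{-\kappa_0\Lambda}$. The number $\lambda_0$ enters because a low count can justify a stock of $j$ units only if that count has probability at most about $\lambda_0^j$.

### 1.3. Construction of the Policy

*Estimating the prior.* Give the items independent labels $e_i$, uniform on $\{0,1\}$. We describe the policy for the items with label 1. The other group is treated symmetrically.

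Let $\hat f_s(k)=n^{-1}\#\{i:e_i=0,\ N_i(t_s)=k\}$, and choose

$$\hat G_s\in\arg\min\Big\{\|\hat f_s-f_{G,t_s}\|_*:\ G\ge0,\ \|G\|\le1,\ \int\theta\,dG\le\log n\Big\}.\tag{1.2}$$

A minimizer exists, because the constraint set is weakly compact and the objective is lower semicontinuous. Since $\hat f_s$ takes countably many values, any fixed choice of minimizer is measurable.

*Deciding on one unit.* Let $Z_m$ be the demand of one item over the next $m$ periods. For $j\ge1$ and a stopping time $\sigma\in\{1,2,\dots,\infty\}$ of $(Z_m)$, put

$$\psi_{j,\sigma}(\theta)=\mathbb E_\theta\sum_{0\le m<\sigma}\beta^m\big[(h+b)\,1\{Z_{m+1}<j\}-b\,1\{Z_m<j\}\big].$$

This is the extra cost of ordering the $j$th unit of stock now rather than after $\sigma$ periods. It is bounded in modulus by $(b+h)/(1-\beta)$. For $\sigma=1$ it equals

$$g_j(\theta)=(h+b)\,\mathbb P_\theta(Z_1<j)-b.$$

For an item with count $x$ at time $t_s$, define

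$$D_G(s,x,j)=\sup_\sigma\int p(x;t_s\theta)\,\psi_{j,\sigma}(\theta)\,G(d\theta).\tag{1.3}$$

*The policy.* Let $K=\lceil e^{\kappa_0\Lambda}\rceil$. For each item and each $k\le K$, order the unit meant for the $k$th customer at time

$$\hat\sigma_k=\inf\{s:\ N(t_s)<k\ \text{ and }\ D_{\hat G_s}(s,N(t_s),k-N(t_s))<0\}.$$

The stock level is $\hat q_s=\#\{k:N(t_s)<k\le K,\ \hat\sigma_k\le s\}$.

### 1.4. Background and Previous Work

Our benchmark is the compound decision benchmark of Robbins (1951, 1956). For estimating Poisson means under squared error, sharp regret rates are known (Polyanskiy and Wu, 2021), and minimum distance estimates of the prior attain them (Jana, Polyanskiy and Wu, 2025). The estimate (1.2) is of this type.

For one-period decisions, Mukherjee, Brown and Rusmevichientong (2015), Gupta and Kallus (2022) and Chen et al. (2025) tune a class of rules by an estimate of its risk and compete with the best member of that class. The closest model to ours is that of Anderson, Ho-Nguyen and Radchenko (2025), who apply nonparametric EB methods to one-period Poisson inventory problems. They prove that naive rules and rules that plug in an estimated rate can fail badly, and they compare EB implementations numerically.

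Bayesian multi-period inventory theory takes the prior as known. Sample-based theory, such as Levi, Roundy and Shmoys (2007) and Qin, Simchi-Levi and Zhu (2026), assumes samples from the demand law of every period. In our problem the history does not supply such samples for long stretches of future demand. We know of no earlier minimax rate for the multi-period EB problem.

Two groups of ideas are borrowed.

- The decomposition of an inventory problem into unit–customer pairs is due to Axsäter (1990) and Muharremoglu and Tsitsiklis (2008).
- Extrapolating a Poisson mixture in time is the subject of the unseen species problem (Good and Toulmin, 1956). There, Orlitsky, Suresh and Wu (2016) use Bessel functions to control bias. Polyanskiy and Wu (2019) obtain the rate $n^{-\min\{1/2,\,1/(1+r)\}}$, up to logarithms, from complex interpolation and oscillating perturbations of the prior.

Our Lemmas 2.2 and 3.1 are variants of the tools in the second group. That work concerns one fixed linear functional. Here the relevant functional is selected by an optimal stopping problem and changes with the prior. The two main steps are to exploit this dependence in the upper bound and to control it in the lower bound.

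### 1.5. Further Results

**Corollary 1.1 (Random Rates).** *Theorems 1.1 and 1.2 also hold when the $\theta_i$ are i.i.d. from an unknown $G$ with $\int\theta^2dG\le A$, and regret is measured against $B^*(G)$.*

The next result applies to finite-horizon models with lead times, set-up costs or censoring of future demand.

**Corollary 1.2 (General Finite-Horizon Problems).** *Fix $t>1$. Consider any single-item sequential decision problem whose total loss lies in $[0,1]$. Suppose that its observations and loss depend on $\theta$ only through the demand path on $[0,t]$, and that the $X_i$ are observed at the start. Using a $1/n$-optimal policy for $\hat G_0$ in each group gives regret at most $C_t\,n^{-1/(2t)}\log n$ over $\Theta_n$.*

### 1.6. Organization of the Paper

Section 2 explains the method and proves the upper bound in Theorem 1.1. Section 3 proves the lower bound. Section 4 proves Theorem 1.2 and the corollaries, and Section 5 is a discussion. The lemmas of Sections 2 and 3 are proved in Appendices A and B.

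## 2. Proof of the Upper Bound and Explanation of the Method

### 2.1. Overview and Reduction to a Single Item

Let $G^{(e)}=n^{-1}\sum_{i:e_i=e}\delta_{\theta_i}$. Condition on the labels and on the entire paths of group 0. Then all items of group 1 follow one single-item policy $\hat\pi$. Moreover,

$$B^*(G^{(0)})+B^*(G^{(1)})\le B^*(G_{\boldsymbol\theta}).$$

By symmetry, the regret is at most

$$2\,\mathbb E\{B(G^{(1)},\hat\pi)-B^*(G^{(1)})\}.\tag{2.1}$$

Write $\mu_s=G^{(1)}-\hat G_s$, so that $\|\mu_s\|\le2$.

**Lemma 2.1 (Estimation Error).** *For $\boldsymbol\theta\in\Theta_n$ and all $s$, $\ \mathbb E\|f_{\mu_s,t_s}\|_*^2\le Ct_s^2/n$.*

**Lemma 2.2 (Extrapolation).** *For every finite signed measure $\mu$ and $0<u\le t$,*

$$\|f_{\mu,t}\|_2\le\|\mu\|^{1-u/t}\,\|f_{\mu,u}\|_2^{u/t}.$$

The next lemma expresses regret through wrong signs of $D_G$. For a stopping time $\sigma\ge0$ of a single item, set

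$$\mathcal E_k(G,\sigma)=\sum_{s\ge0}\beta^s\sum_{x<k}\Big\{D_G^+\,\mathbb P_G(\sigma=s\mid N(t_s)=x)+D_G^-\,\mathbb P_G(\sigma>s\mid N(t_s)=x)\Big\}.$$

Here $D_G^\pm$ are the positive and negative parts of $D_G(s,x,k-x)$.

**Lemma 2.3 (Unit Decomposition).** *Let $G$ be a finite measure with finite first moment.*

*I. For every policy $\pi$ and every $k$, $\ B(G,\pi)-B^*(G)\ge\mathcal E_k(G,\sigma_k)$, where $\sigma_k=\inf\{s:q_s+N(t_s)\ge k\}$.*

*II. For any stopping times $\sigma_1,\dots,\sigma_K$, the levels $q_s=\#\{k:N(t_s)<k\le K,\ \sigma_k\le s\}$ satisfy (1.1). The resulting policy $\pi$ obeys*

$$B(G,\pi)-B^*(G)\le\sum_{k\le K}\mathcal E_k(G,\sigma_k)+b\sum_s\beta^s\,\mathbb E_G(N(t_{s+1})-K)^+.$$

*III. The supremum in (1.3) is attained by*

$$\sigma=\inf\{m\ge1:\ Z_m\ge j\ \text{ or }\ D_G(s+m,x+Z_m,j-Z_m)<0\}.$$

Given $Z_m$, the path up to period $m$ has a law free of $\theta$. Hence, for every finite signed measure $\nu$,

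$$\int\psi_{j,\sigma}\,d\nu=\sum_{m\ge0}\beta^m\sum_{y<j}\Big\{(h+b)f_{\nu,(m+1)r}(y)\,\mathbb P(\sigma>m\mid Z_{m+1}=y)-b\,f_{\nu,mr}(y)\,\mathbb P(\sigma>m\mid Z_m=y)\Big\}.\tag{2.2}$$

For $\beta>0$ this gives

$$\Big|\int\psi_{j,\sigma}\,d\nu\Big|\le C\sum_{m\ge0}\beta^m\sum_{y<j}|f_{\nu,mr}(y)|.\tag{2.3}$$

We apply (2.3) to $\nu(d\theta)=p(x;u\theta)\mu(d\theta)$. In that case $f_{\nu,t-u}(y)$ equals

$$Q_\mu^{u,t}(x,y):=\binom{x+y}x\Big(\frac ut\Big)^x\Big(1-\frac ut\Big)^yf_{\mu,t}(x+y).\tag{2.4}$$

Lemma 2.2 alone does not give the sharp constant. We need two further facts: large orders occur only at rare counts, and rare counts can be extrapolated more accurately. Put $L=\Lambda^2/2-\Lambda^{3/2}$.

**Lemma 2.4 (Large Orders Are Rare).** *If $G$ is a sub-probability measure and $D_G(s,x,j)<0$, then for all $0<\eta<1$,*

$$f_{G,t_s}(x)\le C\eta^{-x}\exp\{-(1-\eta)(j-C\sqrt j)/r\}.$$

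**Lemma 2.5 (Local Extrapolation).** *Fix $\lambda\in(0,1)$. Suppose that $1\le u\le C$, $\ c\Lambda\le t\le C\Lambda$ and $x\le\Lambda$. Suppose also that*

$$\|\mu\|\le2,\qquad\|f_{\mu,u}\|_2\le e^{-L},\qquad f_{|\mu|,u}(x)\le M,\qquad|\log M|\le C\Lambda.$$

*Then, uniformly under these conditions and in $y\ge0$,*

$$|Q_\mu^{u,t}(x,y)|\le M\lambda^{-y}\exp\Big\{-\frac{\Lambda^2}{(1+\lambda)t}+o(\Lambda)\Big\}.$$

### 2.2. Detailed Proof of the Upper Bound in Theorem 1.1

Call $(x,j)$ *active* at epoch $s$ if $x+j\le K$ and at least one of $D_{G^{(1)}}(s,x,j)$ and $D_{\hat G_s}(s,x,j)$ is negative.

A term of $\mathcal E_k(G^{(1)},\hat\sigma_k)$ is nonzero only if exactly one of these two numbers is negative. In that case $|D_{G^{(1)}}|\le|D_{G^{(1)}}-D_{\hat G_s}|$. Lemma 2.3(II), the bound (2.3) and the inequality $(N-K)^+\le N^2/K$ now give

$$B(G^{(1)},\hat\pi)-B^*(G^{(1)})\le\frac CK+C\sum_{0\le s\le m}\beta^mT_{s,m},\qquad T_{s,m}=\sum_{(x,j)\text{ active}}\ \sum_{y<j}|Q_{\mu_s}^{t_s,t_m}(x,y)|.\tag{2.5}$$

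By (2.4) and the Cauchy–Schwarz inequality,

$$T_{s,m}\le\min\{2K,\ K^{3/2}\|f_{\mu_s,t_m}\|_2\}.\tag{2.6}$$

Let $C_0=3\kappa_0/\rho$. Since $\beta^m=e^{-\rho(t_m-1)}$, the terms of (2.5) with $t_m>C_0\Lambda$ sum to $O(e^{-\kappa_0\Lambda})$. Only $O(\Lambda^2)$ pairs $(s,m)$ remain.

Let $\Omega$ be the event that $\|f_{\mu_s,t_s}\|_2\le e^{-L}$ whenever $t_s\le C_0\Lambda$. Lemma 2.1 gives $\mathbb P(\Omega^c)\le C\Lambda^3e^{-2\Lambda^{3/2}}$. The right side of (2.5) is always $O(K)$, so $\Omega^c$ is negligible. It suffices to show that on $\Omega$, uniformly over the remaining pairs,

$$\beta^mT_{s,m}\le e^{-\kappa_0\Lambda+o(\Lambda)}.\tag{2.7}$$

Write $u=t_s$, $t=t_m$ and $\mu=\mu_s$. If $t/u\le\Lambda/(9\kappa_0)$, then Lemma 2.2 gives

$$\|f_{\mu,t}\|_2\le2e^{-Lu/t}\le2e^{-3\kappa_0\Lambda},$$

and (2.7) follows from (2.6).

Otherwise $1\le u\le C$ and $c\Lambda\le t\le C_0\Lambda$. For an active pair, one of $f_{G^{(1)},u}(x)$ and $f_{\hat G_s,u}(x)$ obeys Lemma 2.4, and the other is within $e^{-L}$ of it. Therefore

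$$\sum_{y<j}|Q_\mu^{u,t}(x,y)|\le f_{|\mu|,u}(x)\le C\eta^{-x}e^{-(1-\eta)(j-C\sqrt j)/r}+e^{-L}.\tag{2.8}$$

Set $C_1=4r\max\{1,3\kappa_0\}$ and $x_n=\Lambda/\sqrt{\log\Lambda}$. We divide the active pairs into three cases.

**Case 1:** $j\ge C_1(x+\Lambda)$. With $\eta=1/2$, the bound (2.8) is at most

$$C2^xe^{-j/(4r)}+e^{-L}\le Ce^{-3\kappa_0\Lambda}.$$

There are at most $K^2$ pairs, so they contribute $O(e^{-\kappa_0\Lambda})$.

**Case 2:** $j<C_1(x+\Lambda)$ and $x\ge x_n$. For $y<j$ we have $x+y\le Cx\sqrt{\log\Lambda}$. The binomial factor in (2.4) is then at most

$$\Big(\frac{e(x+y)u}{xt}\Big)^x\le\Big(\frac{C\sqrt{\log\Lambda}}\Lambda\Big)^x\le e^{-\Lambda\sqrt{\log\Lambda}/2}.$$

Since $\sum_k|f_{\mu,t}(k)|\le2$, these pairs also contribute $O(e^{-\kappa_0\Lambda})$.

**Case 3:** $j<C_1(x+\Lambda)$ and $x<x_n$. There are $O(\Lambda^2)$ such pairs, and $j=O(\Lambda)$. Taking $\eta=1/\log\Lambda$ in (2.8) gives

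$$f_{|\mu|,u}(x)\le\lambda_0^j\,e^{o(\Lambda)}.$$

Apply Lemma 2.5 with $\lambda=\lambda_0$ and $M=\lambda_0^je^{o(\Lambda)}$. For $y<j$ we have $\lambda_0^{j-y}\le1$, so

$$\beta^m|Q_\mu^{u,t}(x,y)|\le\exp\Big\{-\rho t-\frac{\Lambda^2}{(1+\lambda_0)t}+o(\Lambda)\Big\}\le e^{-\kappa_0\Lambda+o(\Lambda)}.$$

The last step is the arithmetic–geometric mean inequality. This proves (2.7), and with (2.1) the upper bound. ∎

## 3. Explanations and Proofs for the Lower Bound

We construct two priors that the history cannot distinguish but that call for different first orders. The difficulty is that the value of the first order depends on all later decisions. We arrange that those decisions almost always agree with the decisions for one known rate.

### 3.1. Two Indistinguishable Priors

Let $\omega=\log n$ and $a=1/\omega$. Let $\mathsf E$ be the exponential law with density $ae^{-a\theta}$. With $J_1$ the Bessel function, define

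$$\bar\mu(d\theta)=(1-e^{-\omega^2})\,\delta_0(d\theta)-\sqrt{\omega/\theta}\;J_1(2\sqrt{\omega\theta})\,e^{-a\theta}\,d\theta.$$

Since $|J_1(v)|\le v/2$, we have $|\bar\mu|\le\delta_0+\omega^2\mathsf E$. Integrating the power series of $J_1$ term by term gives

$$\bar{\mathcal L}(w):=\int e^{-w\theta}\,\bar\mu(d\theta)=e^{-\omega/(w+a)}-e^{-\omega^2},\qquad\operatorname{Re}w>-a.\tag{3.1}$$

In particular, $\bar\mu$ has total mass zero.

**Lemma 3.1 (Two-Point Bound).** *Let $0\le\beta<1$. Let $G$ be a probability measure such that, for some $\alpha>0$,*

$$G\ge\tfrac12\delta_0+\alpha\mathsf E,\qquad\int\theta^2dG\le A/4,\qquad\int\theta^4dG\le\omega^4.$$

*Let $G'=G\pm\alpha\omega^{-2}\bar\mu$, with either sign. Suppose that for some $x,j$ and some $\Delta\ge n^{-1/2}\omega^5$,*

$$D_G(0,x,j)\le-\Delta,\qquad D_{G'}(0,x,j)\ge\Delta.$$

*Then $\mathcal R_n(\beta)\ge\Delta/5$. The same bound holds for the random-rate problem of Corollary 1.1.*

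### 3.2. A Reference Stopping Rule

Now let $\beta>0$. For $0<\lambda<\lambda_0$, put

$$\kappa=\kappa(\lambda),\qquad\theta_1=\frac{\rho\lambda}{1+\lambda},\qquad v_*=\frac1{\sqrt{\rho(1+\lambda)}},\qquad y_*=\theta_1v_*\Lambda.$$

Let $S=\#\{i\ge1:g_i(\theta_1)<0\}$. This is the optimal stock level when the rate is known to be $\theta_1$. For $j>S$, define

$$\sigma_j^\circ=\inf\{m\ge1:Z_m\ge j-S\}.$$

We work at the count $x=1$, which rules out the atom at zero. Accordingly, let

$$\bar\nu(d\theta)=\theta e^{-\theta}\,\bar\mu(d\theta),\qquad I_j(\sigma)=\int\psi_{j,\sigma}\,d\bar\nu.$$

Finally, define the weights and windows

$$W(m,y)=\beta^m\lambda^y|f_{\bar\nu,mr}(y)|,\qquad\mathcal W_\eta=\{(m,y):|mr-v_*\Lambda|\le\eta\Lambda,\ |y-y_*|\le\eta\Lambda\}.$$

**Lemma 3.2 (Concentration of the Weights).** *We have $\sum_{m,y}W(m,y)\le e^{-\kappa\Lambda+o(\Lambda)}$. For each $\eta>0$ there is $c_\eta>0$ such that*

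$$\sum_{(m,y)\notin\mathcal W_\eta}W(m,y)\le e^{-(\kappa+c_\eta)\Lambda}.$$

**Lemma 3.3 (No Cancellation).** *There are values $\lambda<\lambda_0$, arbitrarily close to $\lambda_0$, with the following two properties. First, $g_i(\theta_1)\ne0$ for all $i$. Second, for every large $n$ some $j\in[y_*/2,\,3y_*/2]$ satisfies*

$$\lambda^j|I_j(\sigma_j^\circ)|\ge e^{-\kappa\Lambda-o(\Lambda)}.$$

### 3.3. Detailed Proof of the Lower Bound in Theorem 1.1

Fix $\lambda$ and $j$ as in Lemma 3.3, and fix $\gamma>0$.

**Creating a near tie.** Put

$$\theta_2=j\log(1/\lambda),\qquad M=\lambda^je^{-\gamma\Lambda},\qquad\alpha=Me^{-\gamma\Lambda},\qquad\Delta=\frac{\alpha\,|I_j(\sigma_j^\circ)|}{4\omega^2}.$$

For $\tau$ in a bounded subset of $[0,\infty)$, consider the probability measure

$$G_\tau=M\delta_{\theta_1}+\alpha\mathsf E+\tau e^{-\gamma\Lambda}\theta_2^{-1}\delta_{\theta_2}+(\text{remaining mass})\,\delta_0.$$

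Its mass away from zero and its second and fourth moments all tend to zero. So it meets the conditions imposed on $G$ in Lemma 3.1.

Because $e^{-\theta_2}=\lambda^j$,

$$\frac{D_{G_\tau}(0,1,j)}M=\sup_\sigma\big\{\theta_1e^{-\theta_1}\psi_{j,\sigma}(\theta_1)+\tau\psi_{j,\sigma}(\theta_2)\big\}+O(e^{-\gamma\Lambda}).$$

At $\tau=0$ this is positive: take $\sigma=1$ and note that $g_j(\theta_1)\to h$.

Since $\lambda<\lambda_0$, the ratio $r\theta_2/j$ is a constant larger than one. Hence $\mathbb P_{\theta_2}(Z_1\ge j)\to1$, and $\psi_{j,\sigma}(\theta_2)\to-b$ uniformly in $\sigma$. The display is therefore below $-1$ when $\tau$ is a large enough constant.

Also $\|\bar\nu\|\le\omega$, so $\Delta/M\to0$. By continuity there is $\tau\le C$ such that $G=G_\tau$ satisfies

$$D_G(0,1,j)=-\Delta.\tag{3.2}$$

Let $\sigma$ be the maximizer for (3.2) given by Lemma 2.3(III).

**Identifying the later decisions.** We claim that, for some $c_1>0$,

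$$\mathbb P_{\theta_1}(\sigma\ne\sigma_j^\circ)\le e^{-c_1\Lambda}.\tag{3.3}$$

Consider first the known rate $\theta_1$, and let $d(i)=\sup_{\sigma'}\psi_{i,\sigma'}(\theta_1)$. For $i>S$, taking $\sigma'=1$ gives $d(i)\ge g_{S+1}(\theta_1)>0$. For $1\le i\le S$, every summand in $\psi_{i,\sigma'}(\theta_1)$ has nonpositive conditional mean, so $d(i)\le g_S(\theta_1)<0$.

The ratio $D_G(m,x,i)/f_{G,t_m}(x)$ is the same supremum, taken under the posterior instead of $\delta_{\theta_1}$. Since $\psi$ is uniformly bounded, there is a constant $\eta_0>0$ with the following property. If the posterior odds against $\theta_1$ are at most $\eta_0$, then this ratio has the sign of $d(i)$ for every $i$. Thus $\sigma=\sigma_j^\circ$ whenever the odds stay at most $\eta_0$ for all $m\ge1$.

Given $X=1$ and $Z_1,\dots,Z_m$, the odds are at most

$$C\,U_m(\theta_2)+Ce^{-\gamma\Lambda}\int U_m(\theta)\,\mathsf E(d\theta),\qquad U_m(\theta)=(\theta/\theta_1)^{Z_m}e^{-mr(\theta-\theta_1)}.$$

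Under $\mathbb P_{\theta_1}$, the integral is a nonnegative martingale with mean one. The sequence $\sqrt{U_m(\theta_2)}$, $m\ge1$, is a supermartingale, and its first term has mean

$$\exp\{-r(\sqrt{\theta_2}-\sqrt{\theta_1})^2/2\}\le e^{-c\Lambda}.$$

The maximal inequality for nonnegative supermartingales now gives (3.3).

**Comparing with the reference rule.** By Stirling's formula, we can fix $\eta>0$ so small that $p(y;mr\theta_1)\ge e^{-c_1\Lambda/2}$ on $\mathcal W_\eta$.

The conditional probabilities in (2.2) are free of $\theta$, so we may compute them under $\theta_1$. By (3.3), replacing $\sigma_j^\circ$ with $\sigma$ changes each of them by at most $e^{-c_1\Lambda/2}$ when the conditioning pair $(m,y)$ or $(m+1,y)$ lies in $\mathcal W_\eta$. Elsewhere the change is at most one. Lemma 3.2 yields

$$\lambda^j|I_j(\sigma)-I_j(\sigma_j^\circ)|\le Ce^{-c_1\Lambda/2}\sum_{m,y}W(m,y)+C\sum_{(m,y)\notin\mathcal W_\eta}W(m,y)\le e^{-(\kappa+c)\Lambda}.$$

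By Lemma 3.3, it follows that $|I_j(\sigma)|\ge|I_j(\sigma_j^\circ)|/2$.

**Conclusion.** Let $G'=G\pm\alpha\omega^{-2}\bar\mu$, with the sign of $I_j(\sigma)$. Using the same $\sigma$ in the supremum that defines $D_{G'}$,

$$D_{G'}(0,1,j)\ge-\Delta+\alpha\omega^{-2}|I_j(\sigma)|\ge\Delta.$$

Lemmas 3.1 and 3.3 give

$$\mathcal R_n(\beta)\ge\Delta/5\ge\exp\{-(\kappa(\lambda)+2\gamma+o(1))\Lambda\}.$$

Letting $\gamma\downarrow0$ and $\lambda\uparrow\lambda_0$ completes the proof of Theorem 1.1. ∎

## 4. Explanations and Proofs for One Period and the Further Results

Let $\mu=G^{(1)}-\hat G_0$, and fix $t>1$. The measure $\theta\mu(d\theta)$ has total variation at most $2\log n$, and

$$f_{\theta\mu,t}(k)=\frac{k+1}t\,f_{\mu,t}(k+1).$$

Apply Lemma 2.2 to both $\mu$ and $\theta\mu$. Lemma 2.1 and Jensen's inequality then give

$$\mathbb E\|f_{\mu,t}\|_*\le C_t\,n^{-1/(2t)}\log n.\tag{4.1}$$

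### 4.1. Proof of Theorem 1.2

Here $\beta=0$ and $t=1+r$.

**Upper bound.** Let

$$\mathcal J(x)=\{q\in\{0,1,\dots\}:|q-rx|\le\sqrt{1+x}\,\log^2n\}.$$

For group 1, use the $\hat q(x)\in\mathcal J(x)$ that minimizes $\sum_yQ_{\hat G_0}^{1,t}(x,y)\,\ell(q,y)$.

We first show that the restriction to $\mathcal J(x)$ is harmless. Suppose that $Y\notin\mathcal J(X)$, and put $k=X+Y$. Considering $X\ge k/(2t)$ and $X<k/(2t)$ separately shows that

$$|k-tX|=|Y-rX|\ge c\sqrt k\log n.$$

Given $k$, the count $X$ is binomial with parameters $k$ and $1/t$. By Hoeffding's inequality, the event has conditional probability at most $2e^{-c\log^2n}$. Since $\operatorname{dist}(Y,\mathcal J(X))\le tk+1$, we get

$$\mathbb E_{G^{(1)}}\operatorname{dist}(Y,\mathcal J(X))\le C/n.$$

Projecting any $q$ onto $\mathcal J(X)$ raises $\ell(q,Y)$ by at most $(b+h)\operatorname{dist}(Y,\mathcal J(X))$. So the projection $q^\circ$ of the Bayes rule for $G^{(1)}$ has risk within $C/n$ of $B^*(G^{(1)})$.

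The rule $\hat q$ is at least as good as $q^\circ$ under $\hat G_0$, and $\ell$ is Lipschitz in $q$. Hence

$$B(G^{(1)},\hat q)-B(G^{(1)},q^\circ)\le C\log^2n\sum_{x,y}\sqrt{1+x}\,|Q_\mu^{1,t}(x,y)|\le C\log^2n\sum_k\sqrt{1+k}\,|f_{\mu,t}(k)|.$$

By Cauchy–Schwarz, the terms $k\le n$ of the last sum total at most $C\sqrt{\log n}\,\|f_{\mu,t}\|_*$. By the first moment bound, the others total at most $Cn^{-1/2}\log n$. The upper bound follows from (2.1) and (4.1).

**Lower bound.** The generating function of $f_{\bar\mu,t}$ is $\bar{\mathcal L}(t(1-z))$. At $z=-1$, (3.1) gives

$$\sum_k(-1)^kf_{\bar\mu,t}(k)\ge\tfrac12n^{-1/(2t)}.$$

Cauchy's estimate on $|z|=1/2$ gives $|f_{\bar\mu,t}(k)|\le2^{k+1}e^{-\omega/(3t/2+a)}$. The bound on the density of $\bar\mu$ gives $|f_{\bar\mu,t}(k)|\le\omega(1+a/t)^{-k}$ for $k\ge1$. So the terms with $k<c\omega$ or $k>C\omega^2$ are negligible. Some $k\in[c\omega,C\omega^2]$ therefore satisfies

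$$|f_{\bar\mu,t}(k)|\ge c\,\omega^{-2}n^{-1/(2t)}.$$

Put $x=\lfloor k/t\rfloor$ and $y=k-x$. The binomial factor in (2.4) is at least $c/\sqrt k$, so

$$|Q_{\bar\mu}^{1,t}(x,y)|\ge c\,\omega^{-3}n^{-1/(2t)}.$$

For $\beta=0$, the quantity $D_G(0,x,j)=\int p(x;\theta)g_j(\theta)\,G(d\theta)$ is linear in $G$. Moreover,

$$D_{\bar\mu}(0,x,y+1)-D_{\bar\mu}(0,x,y)=(h+b)\,Q_{\bar\mu}^{1,t}(x,y).$$

Hence one $j\in\{y,y+1\}$ has $|D_{\bar\mu}(0,x,j)|\ge c\,\omega^{-3}n^{-1/(2t)}$. Take

$$\alpha=\omega^{-5},\qquad\Delta=\tfrac12\alpha\omega^{-2}|D_{\bar\mu}(0,x,j)|\ge c\,\omega^{-10}n^{-1/(2t)}.$$

Since $\int p(x;\theta)\,d\theta=1$, both $\Delta$ and $\alpha|D_{\mathsf E}(0,x,j)|$ are $O(\alpha/\omega)$.

Now $j=rx+O(1)$. For a large constant $C'$, Chebyshev's inequality shows that the points $\theta_\pm=x\pm C'\sqrt x$ satisfy $g_j(\theta_+)\le-b/2$ and $g_j(\theta_-)\ge h/2$. They also satisfy $p(x;\theta_\pm)\ge c/\sqrt x\ge c/\omega$.

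We can therefore add to $\alpha\mathsf E$ an atom of mass $O(\alpha)$ at one of these points so that $D_G(0,x,j)=-\Delta$. Put the remaining mass at zero, which has no effect on $D_G$ because $x\ge1$. The second and fourth moments of $G$ are $O(\omega^{-1})$ and $O(\omega^3)$. One of the measures $G\pm\alpha\omega^{-2}\bar\mu$ has $D(0,x,j)=\Delta$, and Lemma 3.1 finishes the proof. ∎

### 4.2. Proof of Corollary 1.1

The lower bounds are part of Lemma 3.1.

For the upper bounds, replace $G^{(1)}$ by $G/2$. The vector $\hat f_s$ is an average of independent vectors with mean $f_{G/2,t_s}$, so Lemma 2.1 still holds. Given the labels and the paths of group 0, each item of group 1 has excess risk $2\{B(G/2,\hat\pi)-B^*(G/2)\}$. The remaining steps are unchanged. ∎

### 4.3. Proof of Corollary 1.2

The count $N(t)$ is sufficient for the path on $[0,t]$. So the risks of any policy under $G^{(1)}$ and under $\hat G_0$ differ by at most

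$$\sum_k|f_{\mu,t}(k)|\le C\|f_{\mu,t}\|_*.$$

Apply this to the chosen policy and to an arbitrary competitor. Then use (2.1) and (4.1). ∎

## 5. Discussion

Pooling across items recovers the performance of the optimal dynamic policy, uniformly over a nonparametric class of rate distributions. The rate is polynomial for one period, and for bounded losses over any fixed horizon. It is slower than every polynomial for the discounted infinite-horizon problem. The lower bound comes entirely from the first order, so later learning cannot remove it.

These are worst-case statements. The least favourable priors have a large atom at zero and place one ordering decision near a tie, and the regret under a particular prior may be much smaller. We have not determined the second-order term in the exponent of Theorem 1.1. Bounded rates, and censored demand over an infinite horizon, also remain open.

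## Appendix A. Proof Details for the Lemmas Used in Section 2

### A.1. Proof of Lemma 2.1

Once $\log n\ge\sqrt A$, the measure $G^{(1)}$ is feasible in (1.2). Hence

$$\|f_{\mu_s,t_s}\|_*\le2\|\hat f_s-f_{G^{(1)},t_s}\|_*.$$

The vector on the right is the average of the independent, mean-zero vectors

$$k\mapsto(1-e_i)\,1\{N_i(t_s)=k\}-e_i\,p(k;t_s\theta_i).$$

The $i$th vector has expected squared norm at most $\mathbb E(1+N_i(t_s))^2\le Ct_s^2(1+\theta_i^2)$. Summing over $i$ proves the lemma. ∎

### A.2. Proof of Lemma 2.2

Let $H(\xi)=\int J_0(2\sqrt{\xi\theta})\,\mu(d\theta)$, so that $|H|\le\|\mu\|$. Weber's second exponential integral (Watson, 1944, §13.31) states that

$$\frac1t\int_0^\infty e^{-\xi/t}J_0(2\sqrt{\xi\theta})\,J_0(2\sqrt{\xi\theta'})\,d\xi=e^{-t(\theta+\theta')}I_0(2t\sqrt{\theta\theta'}),$$

where $I_0$ is the modified Bessel function. The right side equals $\sum_kp(k;t\theta)\,p(k;t\theta')$. Integrating against $\mu\otimes\mu$ gives

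$$\|f_{\mu,t}\|_2^2=\frac1t\int_0^\infty e^{-\xi/t}H(\xi)^2\,d\xi.\tag{A.1}$$

Normalize so that $\|\mu\|=1$. If $f_{\mu,u}=0$, then $H=0$ and we are done. Otherwise define $\Xi\ge0$ by $e^{-\Xi/u}=\|f_{\mu,u}\|_2^2$.

The function $H(\xi)^2-1\{\xi>\Xi\}$ is nonnegative to the left of $\Xi$ and nonpositive to the right. Its integral against $e^{-\xi/u}$ is zero. Since $e^{-\xi/t}/e^{-\xi/u}$ is nondecreasing, its integral against $e^{-\xi/t}$ is at most zero. Thus

$$\|f_{\mu,t}\|_2^2\le e^{-\Xi/t}=\|f_{\mu,u}\|_2^{2u/t}.\qquad∎$$

### A.3. Proof of Lemma 2.3

By homogeneity, we may take $G$ to be a probability measure. Define

$$c_{s,k}=h\,1\{N(t_{s+1})<k\}-b\,1\{N(t_s)<k\le N(t_{s+1})\},$$

$$v_k(\sigma)=\mathbb E_G\sum_{s\ge\sigma}\beta^sc_{s,k},\qquad v_k^*=\inf_\sigma v_k(\sigma).$$

Then

$$0\ge\sum_{k>K}v_k^*\ge-b\sum_s\beta^s\,\mathbb E_G(N(t_{s+1})-K)^+,\tag{A.2}$$

and the right side tends to zero as $K\to\infty$.

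A direct count shows that

$$\ell(q_s,Y_s)=bY_s+\sum_{k\le q_s+N(t_s)}c_{s,k}.$$

By (1.1), the sequence $q_s+N(t_s)$ is nondecreasing. Put $B_0=b\sum_s\beta^s\,\mathbb E_GY_s$. With $\sigma_k$ as in part I, every policy satisfies

$$B(G,\pi)=B_0+\sum_kv_k(\sigma_k).\tag{A.3}$$

The interchange of sums is justified because the negative parts total at most $B_0$.

Conversely, take the levels of part II. At most $Y_{s-1}$ units leave the counted set between epochs $s-1$ and $s$, so (1.1) holds. The cost $c_{s,k}$ vanishes for $k\le N(t_s)$ and is nondecreasing in $k>N(t_s)$. So the first $q_s$ indices above $N(t_s)$ cost no more than any other $q_s$ such indices. This gives

$$B(G,\pi)\le B_0+\sum_{k\le K}v_k(\sigma_k).\tag{A.4}$$

Together, (A.2)–(A.4) show that $B^*(G)=B_0+\sum_kv_k^*$.

It remains to prove that $v_k(\sigma)-v_k^*=\mathcal E_k(G,\sigma)$. By sufficiency, $(s,N(t_s))$ is a Markov chain under $\mathbb P_G$, also with respect to the full single-item filtration $(\mathcal F_s)$. We thus have a discounted stopping problem with bounded costs.

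Let $F_s$ be the conditional cost of stopping at $s$, discounted to epoch $s$. Let $V_s$ be the optimal conditional cost, and put $F_s'=\beta\,\mathbb E(V_{s+1}\mid\mathcal F_s)$. Bellman's equation is $V_s=\min(F_s,F_s')$.

On the event $N(t_s)=x<k$, definition (1.3) gives

$$F_s-F_s'=\frac{D_G(s,x,k-x)}{f_{G,t_s}(x)}.$$

On the event $N(t_s)\ge k$, both $F_s$ and $F_s'$ vanish. Telescoping yields

$$v_k(\sigma)-v_k^*=\sum_s\beta^s\,\mathbb E_G\big[(F_s-V_s)1\{\sigma=s\}+(F_s'-V_s)1\{\sigma>s\}\big]=\mathcal E_k(G,\sigma).$$

Parts I and II follow. The same identity, started at epoch $s+1$, shows that the rule in part III has zero excess cost. ∎

### A.4. Proof of Lemma 2.4

Let $\varpi=h/(b+h)$. Taking $\sigma=1$ in (1.3) shows that, given $N(t_s)=x$, the next demand is at least $j$ with probability more than $\varpi$.

Put $\vartheta=(j-\sqrt{2j/\varpi})^+/r$. For $\theta<\vartheta$, Chebyshev's inequality gives $\mathbb P_\theta(Z_1\ge j)\le\varpi/2$. So the posterior mass of $[\vartheta,\infty)$ is at least $\varpi/2$, and

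$$f_{G,t_s}(x)\le\frac2\varpi\sup_{\theta\ge\vartheta}p(x;t_s\theta).$$

The lemma follows from $p(x;v)\le\eta^{-x}e^{-(1-\eta)v}$ and $t_s\ge1$. ∎

### A.5. Proof of Lemma 2.5

Let $\mathcal L(w)=\int e^{-w\theta}\mu(d\theta)$ and $\Xi=2uL$, and let $H$ be as in Section A.2. The Laplace transform of $J_0(2\sqrt{\xi\theta})$ gives

$$\mathcal L(w)=\frac1w\int_0^\infty e^{-\xi/w}H(\xi)\,d\xi,\qquad\operatorname{Re}w>0.$$

Suppose that $\operatorname{Re}w\ge2u$. Then $\varsigma:=\operatorname{Re}(1/w)\le1/(2u)$. By Cauchy–Schwarz and (A.1),

$$\int_0^\Xi e^{-\varsigma\xi}|H(\xi)|\,d\xi\le\sqrt u\,e^{-L}\sqrt\Xi\,e^{\Xi/(2u)-\varsigma\Xi}=\sqrt{u\Xi}\,e^{-\varsigma\Xi}.$$

The integral over $(\Xi,\infty)$ is at most $2e^{-\varsigma\Xi}/\varsigma$. Therefore

$$|\mathcal L(w)\,e^{\Xi/w}|\le\sqrt L+\frac{2|w|}{\operatorname{Re}w},\qquad\operatorname{Re}w\ge2u.\tag{A.5}$$

Now define

$$\Phi(w)=\int\frac{(u\theta)^x}{x!}e^{-w\theta}\,\mu(d\theta)=\frac{(-u)^x}{x!}\mathcal L^{(x)}(w),\qquad F(w)=\Phi(w)\,e^{\Xi/w}.$$

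We have $|\Phi(w)|\le M$ for $\operatorname{Re}w\ge u$. So $F$ is bounded and analytic on the half-plane $\operatorname{Re}w\ge3u$. We bound it at the boundary points $w=3u+iv$.

- If $|v|>\Lambda^{2/3}$, then $\Xi\operatorname{Re}(1/w)\le C\Lambda^{2/3}$. Hence $\log|F(w)|\le\log M+C\Lambda^{2/3}$.
- If $|v|\le\Lambda^{2/3}$, apply Cauchy's estimate for $\mathcal L^{(x)}$ on the circle of radius $1/L$ about $w$. On this circle $\Xi/w$ changes by at most one. By (A.5), $|F(w)|\le C\Lambda(uL)^x\le e^{C\Lambda\log\Lambda}$.

Seen from a point with $\operatorname{Re}w\ge(1-\lambda)t$, the segment $|v|\le\Lambda^{2/3}$ has harmonic measure $O(\Lambda^{-1/3})$. The subharmonic function $\log|F|$ is bounded above, so it is at most its Poisson integral. At such points,

$$\log|F(w)|\le\log M+O(\Lambda^{2/3}\log\Lambda).$$

Finally,

$$\sum_yQ_\mu^{u,t}(x,y)\,z^y=\Phi(t-(t-u)z).$$

On $|z|=\lambda$, the point $w=t-(t-u)z$ satisfies $\operatorname{Re}w\ge(1-\lambda)t$ and $\operatorname{Re}(1/w)\ge1/((1+\lambda)t)$. Also $\Xi/t\ge\Lambda^2/t-O(\Lambda^{1/2})$. Cauchy's estimate for the coefficient of $z^y$ completes the proof. ∎

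## Appendix B. Proof Details for the Lemmas Used in Section 3

### B.1. Proof of Lemma 3.1

We have $\alpha\omega^{-2}|\bar\mu|\le G$. So $G'$ is a probability measure and $G'\le2G$.

*The priors are indistinguishable.* On the circle $|z|=1+a/2$,

$$\operatorname{Re}\frac1{1+a-z}\ge\frac1{2+3a/2},$$

and so $|\bar{\mathcal L}(1-z)|\le Cn^{-1/2}$ by (3.1). Cauchy's estimate gives

$$|f_{\bar\mu,1}(k)|\le Cn^{-1/2}(1+a/2)^{-k}.$$

On the other hand, $f_{G,1}(k)\ge\alpha a(1+a)^{-k-1}$. Therefore

$$\chi^2(f_{G',1}\,\|\,f_{G,1})\le\frac{C\alpha}{n\omega^4a}\sum_k\Big\{\frac{1+a}{(1+a/2)^2}\Big\}^k\le\frac C{n\omega}.$$

By sufficiency, the laws of $n-1$ independent histories under the two priors are within $o(1)$ in total variation.

*Random rates.* Draw the rates i.i.d. from $G$ or from $G'$, and fix any policy and any item $i$. The other items are independent of item $i$, so they act as randomization. Apply Lemma 2.3(I) with $k=x+j$, keeping only the term for epoch $0$ and count $x$. The excess risk of item $i$ is at least

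$$\Delta\,\mathbb P(q_{i,0}<j\mid X_i=x)\ \text{ under }G,\qquad\Delta\,\mathbb P(q_{i,0}\ge j\mid X_i=x)\ \text{ under }G'.$$

Given $X_i=x$, the item's own history has the same law under both priors. So the two probabilities sum to at least $1-o(1)$. Averaging over $i$, one of the two priors, say $\tilde G$, satisfies

$$\mathbb E\,R_n(\boldsymbol\theta,\boldsymbol q)-B^*(\tilde G)\ge\Delta/4.\tag{B.1}$$

This is the assertion for random rates.

*Fixed rates.* Given a policy $\boldsymbol q$, let $\boldsymbol q'$ have the levels $\min(q_{i,s},\lceil\sqrt n\rceil)$. These still satisfy (1.1). Put $\Upsilon=n^{-1}\sum_i\theta_i^2$.

On $\Theta_n$ we have $R_n(\boldsymbol\theta,\boldsymbol q')\le R_n(\boldsymbol\theta,\boldsymbol q)+Cn^{-1/2}$. For all $\boldsymbol\theta$ we have $R_n(\boldsymbol\theta,\boldsymbol q')\le C(\sqrt n+\Upsilon)$.

Under $\tilde G$, $\ \mathbb E\Upsilon\le A/2$ and $\operatorname{Var}\Upsilon\le2\omega^4/n$. Hence

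$$\mathbb E\big[(\sqrt n+\Upsilon)\,1\{\Upsilon>A\}\big]\le Cn^{-1/2}\omega^4.$$

Moreover $\mathbb E B^*(G_{\boldsymbol\theta})\le B^*(\tilde G)$, because $B^*$ is an infimum of linear functionals. Applying (B.1) to $\boldsymbol q'$ gives

$$\Big[\sup_{\Theta_n}\{R_n(\boldsymbol\theta,\boldsymbol q)-B^*(G_{\boldsymbol\theta})\}\Big]^+\ge\frac\Delta4-Cn^{-1/2}\omega^4\ge\frac\Delta5.\qquad∎$$

### B.2. Proof of Lemma 3.2

By (3.1), the Laplace transform of $\bar\nu$ is

$$\phi(\zeta)=-\frac\omega{(\zeta+1+a)^2}\exp\Big\{-\frac\omega{\zeta+1+a}\Big\}.\tag{B.2}$$

The generating function of $f_{\bar\nu,mr}$ is $\phi(mr(1-z))$. For any $\lambda'\in(0,1)$, Cauchy's estimate on $|z|=\lambda'$ gives

$$W(m,y)\le\omega\Big(\frac\lambda{\lambda'}\Big)^y\exp\Big\{-\rho mr-\frac{\Lambda^2}{(1+\lambda')mr+2}\Big\}.\tag{B.3}$$

The function $v\mapsto\rho v+1/((1+\lambda')v)$ is strictly convex and grows linearly. Its minimum is $\kappa(\lambda')$, attained at $v_*$ when $\lambda'=\lambda$. Two consequences follow, and both remain true if the constant 2 in (B.3) is replaced by any other positive constant.

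(i) The sum over $m$ of the exponential in (B.3) is at most $e^{-\kappa(\lambda')\Lambda+o(\Lambda)}$.

(ii) For $\lambda'=\lambda$, the part of that sum with $|mr-v_*\Lambda|>\eta\Lambda$ is at most $e^{-(\kappa+c)\Lambda}$, where $c>0$ depends on $\eta$.

Differentiation shows that

$$\kappa(\lambda e^{\pm\epsilon})=\kappa\mp\epsilon\theta_1v_*+O(\epsilon^2).$$

Use $\lambda'=\lambda e^\epsilon$ for $y>y_*+\eta\Lambda$, and $\lambda'=\lambda e^{-\epsilon}$ for $y<y_*-\eta\Lambda$. By (i), each of these ranges contributes at most

$$\exp\{-(\kappa+\epsilon\eta-C\epsilon^2-o(1))\Lambda\}.$$

This is small enough once $\epsilon$ is small. For the remaining $O(\Lambda)$ values of $y$, take $\lambda'=\lambda$ and use (i) and (ii). ∎

### B.3. Proof of Lemma 3.3

*Choice of $\lambda$.* Each $g_i$ is strictly decreasing in $\theta$. On a bounded range of $\theta$, only finitely many of them can be nonpositive. So there is an interval $(\lambda_1,\lambda_0)$ of values of $\lambda$ on which $S$ is constant and no $g_i(\theta_1)$ vanishes. For this $S$, define

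$$\Gamma(z,\theta)=\sum_{i>S}z^ig_i(\theta)=\frac z{1-z}\big\{(h+b)e^{-r\theta(1-z)}-b\big\}-\sum_{i=1}^Sz^ig_i(\theta).$$

Here $g_i(\theta)=(h+b)e^{-r\theta}\sum_{l<i}(r\theta)^l/l!-b$. We use the closed form to extend $\Gamma$ to negative $\theta$. Then

$$\Gamma\Big(z,-\frac\rho{1-z}\Big)=P_1(z)+P_2(z)\,e^{r\rho/(1-z)}$$

for rational functions $P_1$ and $P_2$.

If $S=0$, this equals $z(1-z)^{-1}\{(h+b)/\beta-b\}$, which is not identically zero. If $S\ge1$, then $P_2(z)=-(h+b)z+O(z^2)$ is nonzero, and the exponential is not a rational function. So again the expression is not identically zero.

Its zeros in the unit disc are therefore isolated. We may choose $\lambda\in(\lambda_1,\lambda_0)$, arbitrarily close to $\lambda_0$, with

$$\Gamma_*:=\Gamma\big(-\lambda,\,-\rho/(1+\lambda)\big)\ne0.$$

*A generating function.* For $j>S$, the event $\sigma_j^\circ>m$ is the event $Z_m<j-S$. Thus

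$$\psi_{j,\sigma_j^\circ}(\theta)=\sum_m\beta^m\sum_{y<j-S}p(y;mr\theta)\,g_{j-y}(\theta).$$

With $\zeta_m=(1+\lambda)mr$, absolute convergence gives

$$\sum_{j>S}(-\lambda)^jI_j(\sigma_j^\circ)=\sum_m\beta^m\int e^{-\zeta_m\theta}\,\Gamma(-\lambda,\theta)\,\bar\nu(d\theta).\tag{B.4}$$

The function $\Gamma(-\lambda,\cdot)$ is a finite linear combination of terms $\theta^le^{-d\theta}$ with $d\ge0$. Such a term contributes $(-1)^l\phi^{(l)}(\zeta_m+d)$ to the $m$th integral.

Let $v=mr/\Lambda$ range over a compact subset of $(0,\infty)$, and put $\theta_v=-\{(1+\lambda)v\}^{-2}$. By (B.2),

$$\frac{\phi(\zeta_m+d)}{\phi(\zeta_m)}-e^{-d\theta_v}\to0,$$

uniformly in $v$ and locally uniformly in complex $d$. The derivatives in $d$ therefore converge as well. Hence the $m$th integral in (B.4) equals

$$\phi(\zeta_m)\,\{\Gamma(-\lambda,\theta_v)+o(1)\}.$$

At $v=v_*$ we have $\theta_v=-\rho/(1+\lambda)$, and $\phi$ is negative on $[0,\infty)$. So for a small $\eta>0$, all terms of (B.4) with $|v-v_*|\le\eta$ have the same sign. The term with $v$ nearest to $v_*$ has modulus at least

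$$\tfrac12|\Gamma_*|\,\beta^m|\phi(\zeta_m)|\ge c\,e^{-\kappa\Lambda}.$$

For every $m$, the integral is at most $C\omega^Ce^{-\omega/(\zeta_m+C)}$ in modulus. By statement (ii) of Section B.2, the terms with $|v-v_*|>\eta$ total $o(e^{-\kappa\Lambda})$. We conclude that

$$\sum_{j>S}\lambda^j|I_j(\sigma_j^\circ)|\ge c\,e^{-\kappa\Lambda}.\tag{B.5}$$

*Locating $j$.* By (2.3),

$$\lambda^j|I_j(\sigma_j^\circ)|\le C\sum_m\sum_{y<j}\lambda^{j-y}\,W(m,y).$$

Use Lemma 3.2 with the window for which $\eta\Lambda=y_*/4$. If $(m,y)$ lies in this window, $y<j$ and $j\notin[y_*/2,\,3y_*/2]$, then $j-y\ge y_*/4$. So the values of $j$ outside that interval contribute $o(e^{-\kappa\Lambda})$ to (B.5). The interval contains $O(\Lambda)$ integers, and one of them satisfies the stated bound. ∎
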